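\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newenvironment{rk}{\begin{quote}{\bf Remark} --}{\end{quote}}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Di}{\mathfrak D}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\pr}{\operatorname{pr}}

\title{\bfseries Bounding the Finite Complete Sets of Recursive Towers over Finite Fields}
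\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The functional criterion of Hallouin and Perret tells whether a given finite set splits totally in a recursive tower, but puts no limit on the sets to be tried. We prove that every finite complete set of an irreducible recursive tower over $\FF_q$ has at most $q^C$ geometric points, where $C$ depends only on the degree and the genus of the correspondence. Nothing is assumed on the ramification or on the characteristic. A weaker but effective bound shows that the existence of a splitting set, over any extension of $\FF_q$, is decidable. We also prove that the characteristic function of a large splitting set always satisfies a second order linear differential equation with coefficients of bounded degree.
\end{abstract}

\tableofcontents

\section*{Introduction}

Since the work of Garcia and Stichtenoth~\cite{GS}, most explicit families of curves with many points have been obtained by iterating a correspondence $\Gamma$ on a curve $X$ (see Beelen's survey~\cite{Survey}). The quality of such a tower is usually established by means of two finite sets of vertices in the graph of $\Gamma$. The first one traps the ramification. The second one, called $d$-regular, splits totally.

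Following Lenstra~\cite{Lenstra} and Beelen~\cite{Beelen}, Hallouin and Perret~\cite[Theorem~9]{HP} proved that, once a finite complete set is known, a second finite set is $d$-regular if and only if its characteristic function satisfies an explicit functional equation. This is a test for one candidate. The degree of the unknown function is not bounded, so no finite computation based on the criterion can show that there is no solution. In their example the solution is guessed, and the guess is confirmed thanks to a hypergeometric differential equation.

The \emph{number} of finite complete sets has been much studied since. There is at most one $d$-regular set~\cite{HPMMJ}, and this has been generalized by Krishnamoorthy~\cite{Kri} and Bella\"iche~\cite{Bel}. Much less is known on their \emph{size}. Bella\"iche bounds it when the two projections of $\Gamma$ have different degrees, and points out that he has no bound when the degrees are equal, which is the case of interest for towers. In characteristic zero, a similar problem is raised by Buchacher~\cite{Buc}, and Piene and Shapiro~\cite{PS} bound the number of points whose forward orbit has at most a prescribed size. We solve the problem for recursive towers over finite fields.

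\medskip

Section~\ref{S1} fixes the notations and cuts complete sets into connected pieces.

In Section~\ref{S2}, we show that certain functional equations which can be solved pointwise on a large complete set have a rational solution of small degree. The proof uses an auxiliary polynomial, in the tradition of Stepanov's method~\cite{Ste} and of the algebraization theorems of Diophantine geometry~\cite{Bost}. We deduce in Theorem~\ref{ODE} that the differential equation met in~\cite{HP} is no accident: every large splitting set has one. This goes in the direction opposite to Beelen and Bouw~\cite{BeBo}, who produce splitting sets from differential equations.

Section~\ref{S3} contains the main result, Theorem~\ref{Main}. Every finite complete set, ramified or not, has at most $q^C$ points, with $C$ depending only on the degree and the genus of $\Gamma$. Together with Theorem~\ref{ODE}, this gives for the $d$-regular set $T$, in characteristic $p$,
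$$
\sharp T\le C\qquad\text{or}\qquad p/C\le \sharp T\le q^C.
$$

In Section~\ref{S4}, we turn the functional criterion into a decision procedure that needs no auxiliary complete set. We also show on examples that the shape of these bounds cannot be improved, and we say what remains open.

\section{Notations and first properties}\label{S1}

\subsection{Recursive towers}

Let $k$ be an algebraic closure of $\FF_q$, of characteristic $p$. Let $X$ be a smooth projective absolutely irreducible curve over $\FF_q$, of genus $g_X$. Let $\Gamma\subset X\times X$ be a curve over $\FF_q$, whose normalization $Z$ has genus at most $\gamma$, and whose projections $f,g:Z\to X$ are separable of degree $d\ge2$. We always assume that the tower is \textbf{irreducible}: for each $l\ge1$, the curve
$$
\{(z_1,\dots,z_l)\in Z^l\mid g(z_i)=f(z_{i+1})\text{ for }i<l\}
$$
is absolutely irreducible. Let $Z_l$ be its normalization, and $Z_0=X$. The maps $\pr_0=f(z_1)$ and $\pr_l=g(z_l)$ have degree $d^l$. They send $Z_l$ onto a curve $\Gamma_l\subset X\times X$, whose degree over either factor is denoted by $\delta_l$.

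The letter $C$ stands for constants depending only on $d$ and $\gamma$, which may change from one occurrence to the next, and \emph{bounded} means at most $C$. These constants are effectively computable, except those that depend on Lemma~\ref{Noether}.

We put $K=k(X)$ and $L=k(Z)$. The pull-backs of an object $u$ by $f$ and $g$ are also written $u^f$ and $u^g$. The different divisors $\Di_f$ and $\Di_g$ have bounded degree. A \textbf{form of weight} $j\ge1$ is a non-zero rational section of $\Omega_X^{\otimes j}$. A form or a divisor is \textbf{invariant} if its two pull-backs agree.

The \textbf{graph} of the tower has $X(k)$ as set of vertices, and one edge from $f(z)$ to $g(z)$ for each $z\in Z(k)$. Paths and cycles are always directed.

\begin{lem}\label{Growth}
\begin{enumerate}
\item One has $\delta_l\ge(1+1/d)^l$.
\item If $u\in K$ satisfies $u^g=cu^f$ with $c\in k^*$, then $u$ is constant.
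\item Invariant forms $\omega,\omega_1$ of weights $j,j_1$ satisfy $j_1\divi\omega=j\divi\omega_1$. An invariant divisor of degree zero is zero.
\end{enumerate}
\end{lem}

\begin{rk}
The counting in 1 is standard for highly arc-transitive digraphs. The arguments for 2 and 3 come from~\cite[Theorem~10]{HP}, \cite{Kri} and~\cite{Bel}.
\end{rk}

\begin{proof}
The paths of length $l$ starting at a generic point $P_0$ are conjugate over $k(P_0)$, and their ends form a set $U_l$ with $\delta_l$ elements. Hence all points of $U_{l+1}$ have the same number $i_l\le d$ of predecessors in $U_l$, and $d\delta_l=i_l\delta_{l+1}$. It suffices to exclude $i_l=d$. Looking at the last $l+1$ steps of longer paths, this would give $i_{l'}=d$ for all $l'\ge l$. The curves $\Gamma_{l'}$ would then have constant bidegree. As they are defined over $\FF_q$, two of them would be equal, that is $U_a=U_b$ with $a<b$. Some generic point would then lie on a cycle, of length $r$ say, so that $\delta_r=1$ by conjugacy. But $\delta_r\ge\delta_1=d$.

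In 2, the constant $c$ is a root of unity, so a power $u_1$ of $u$ is constant on $U_l$. If $u$ were not constant we would get $\delta_l\le\deg u_1$ for all $l$. For 3, apply 2 to $\omega^{j_1}/\omega_1^j$, and to a function whose divisor is a non-zero multiple of the given one. Such a function exists since every $k$-point of the Jacobian is torsion.
\end{proof}

\subsection{Complete sets, blocks and cells}

An edge is \emph{ramified} if $f$ or $g$ ramifies there. A set of vertices is \textbf{forward complete} if every edge starting in it ends in it. \textbf{Backward complete} sets are defined symmetrically, and \textbf{complete} means both. A non-empty finite complete set without ramified edges is \textbf{$d$-regular}. Such a set splits totally in the tower.

\begin{defi}
The \textbf{inner edges} of a finite set $W\subset X(k)$ are the unramified edges with both ends in $W$. The \textbf{defect} $\partial W$ is $d\,\sharp W$ minus their number. A \textbf{block} is a non-empty finite set, weakly connected by its inner edges, of defect at most $d\deg(\Di_f+\Di_g)$. A block is \textbf{dominant} if it lies in the support of every non-zero invariant divisor.
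\end{defi}

At most $2\,\partial W$ edges touch $W$ without being inner. Let $\cA$ be a set of at least $d\,\sharp W-H$ inner edges of $W$. Adding at most $H$ fictitious edges makes all in and out degrees equal to $d$, whence
\begin{equation}\label{paths}
\sharp\{\text{paths of length $l$ in $\cA$}\}\ge d^l(\sharp W-lH).
\end{equation}

\begin{lem}\label{Blocks}
There is at most one $d$-regular set, and it is a dominant block. A finite Galois stable set which is forward or backward complete is a disjoint union of a bounded number of blocks, each defined over an extension of $\FF_q$ of bounded degree.
\end{lem}

\begin{proof}
A $d$-regular set is an invariant divisor, as is each of its components, and invariant divisors are proportional by Lemma~\ref{Growth}. This gives the first assertion. In a forward or backward complete set only ramified edges contribute to the defect, each by at most $d$. The defect is additive over the components for the inner edges, and a component of defect zero is $d$-regular. So the components are blocks, in bounded number, and the Galois group permutes them.
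\end{proof}

Given a block $T$, we call an edge \textbf{special} if it is ramified, or if it touches $T$ without being inner. The \textbf{cells} are the finite components of the graph deprived of its special edges. The block $T$ is one of them. Each cell is $d$-regular or touches a special edge, so their number and their defects are bounded. We denote by $\|\cdot\|$ the sum of the absolute values of the coefficients of a divisor.

\begin{lem}\label{Coeff}
Let $T$ be a dominant block, and $\Delta$ a divisor whose support does not contain $T$. Then the coefficients of $\Delta$ are at most $C\|f^*\Delta-g^*\Delta\|$ in absolute value.
\end{lem}

\begin{proof}
Put $s=\|f^*\Delta-g^*\Delta\|$. On a component of the graph deprived of its special edges, $\Delta$ varies by at most $s$. It vanishes somewhere on $T$ and on each infinite component. Thus $\Delta$ differs by at most $s$, at each point, from a combination $\sum c_iW_i$ of the cells other than $T$. On these combinations $f^*-g^*$ takes values supported on the special edges. It is given by an integer matrix with bounded size and entries, and is injective since $T$ is dominant. Cramer's rule gives $|c_i|\le Cs$.
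\end{proof}

\section{Solving functional equations by interpolation}\label{S2}

\subsection{An interpolation criterion}

We are interested in equations
\begin{equation}\label{FE}
\varphi^g=\lambda\varphi^f+\xi
\end{equation}
with unknown $\varphi\in K$. Let $W$ be a finite set of $w$ vertices and let $H\ge2$. A \textbf{datum of size $H$} on $W$ consists of $\lambda\in L^*$ and $\xi\in L$, of degrees at most $H$, and of a set $\cA$ of at least $dw-H$ inner edges at which $\lambda$ and $\xi$ are regular. A \textbf{pointwise solution} is a map $s:W\to k$ such that $s(g(z))=\lambda(z)s(f(z))+\xi(z)$ for all $z\in\cA$. Composing the maps $v\mapsto\lambda(z)v+\xi(z)$ along a path $\pi$ of $\cA$, we get a map $v\mapsto\Lambda_\pi v+\Xi_\pi$.

For $R\in K[\Lambda^{\pm1},\Xi]$, we put $R^*=R^g(\lambda\Lambda,\lambda\Xi+\xi)$. We say that $R$ is \textbf{semi-invariant} if $R^*\in L^*R^f$. The \textbf{height} of a non-zero polynomial with coefficients $u_i$ is $-\sum_P\min_i\ord_Pu_i$. It is additive in products by Gauss' lemma, and it bounds the degrees of the ratios $u_i/u_j$. We fix a point $O\notin W$ and denote by $\cR(\nu)\subset K$ the Riemann--Roch space of $\nu O$.

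\begin{prop}[Interpolation criterion]\label{Interp}
Let $V\subset k[\Lambda,\Xi]$ be spanned by $N\ge2$ monomials of degree at most $N$, and stable under all substitutions $(\Lambda,\Xi)\mapsto(a\Lambda,a\Xi+b)$. Suppose that for all $P,P'\in W$, vanishing at the points $(\Lambda_\pi,\Xi_\pi)$, where $\pi$ runs over the paths of $\cA$ from $P$ to $P'$, imposes at most $N/20$ conditions on $V$.

If $w\ge(NH)^C$, then there is a non-zero proper ideal $I$ of $K[\Lambda^{\pm1},\Xi]$, generated by a subspace of $\cR(\lfloor w/3\rfloor)\otimes V$, such that $I^*$ and $I^f$ generate the same ideal over $L$.
\end{prop}

\begin{proof}
By Lemma~\ref{Growth} there is $l_0\le C\log w$ with $\delta_{l_0}>w^2$. Put $\nu=\lfloor w/4\rfloor$ and $c=2NH+2\gamma+1$, so that $\nu+Nc\le w/3$. The compositions above define functions $\Lambda_l,\Xi_l$ on $Z_l$, whose poles are bounded by a common divisor of degree at most $2lHd^l$. For $R\in K\otimes K\otimes k[\Lambda,\Xi]$, let $R_l=R(\pr_0,\pr_l,\Lambda_l,\Xi_l)\in k(Z_l)$. For $0\le i\le N$ put
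$$
I_i=\{R\in\cR(\nu)\otimes\cR(\nu+ic)\otimes V\mid R_l=0\text{ for }0\le l\le l_0+N-i\},
$$
and let $M_i$ be the span of $I_i$ over $k(X\times X)$.

\emph{The space $I_0$ is not zero.} As $N(w/4-\gamma)^2>Nw^2/20$, some non-zero $R\in\cR(\nu)\otimes\cR(\nu)\otimes V$ vanishes at all the points $(P,P',\Lambda_\pi,\Xi_\pi)$. By~\eqref{paths}, $R_l$ has at least $d^l(w-lH)$ zeros. It has at most $d^l(w/2+2lHN)$ poles. So $R_l=0$ for $l\le l_0+N$. The $M_i$ thus form an increasing chain of non-zero spaces of dimension at most $N$. We fix $i<N$ with $M_i=M_{i+1}$.

\emph{The space $M_i$ is invariant.} We let the operations $R\mapsto R^*,R^f$ and the trace of $f$ act on the second factor $K$. Let $R\in I_i$, and let $b\in L$ belong to the Riemann--Roch space of
$$
(\nu+(i+1)c)f^*O-(\nu+ic)g^*O-N(\lambda)_\infty-N(\xi)_\infty .
$$
Then $R'=\operatorname{Tr}_f(bR^*)$ lies in $\cR(\nu)\otimes\cR(\nu+(i+1)c)\otimes V$. Moreover $R'_l$ is the trace of $b(z_{l+1})R_{l+1}$ from $Z_{l+1}$ to $Z_l$, so $R'\in I_{i+1}$. The displayed divisor has degree at least $2\gamma+d$. Its sections therefore surject onto a fibre of $f$, and contain a basis of $L$ over $K^f$. Using the dual basis, we see that $R^*$ lies in the span of $M_{i+1}^f=M_i^f$. By equality of dimensions, $M_i^*$ and $M_i^f$ have the same span over $k(X\times Z)$.

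\emph{The ideal generated by $M_i$ is proper.} By the effective Nullstellensatz~\cite{Kol}, polynomials of degree at most $N$ in three variables without common zero generate $1$ with coefficients of degree $O(N^3)$. So if the ideal were not proper, a power $\Lambda^a$ would lie in the span of the products of elements of $I_i$ by monomials of degree at most $N^C$. Extract a basis from these products, and let $\Theta\in K\otimes K$ be a non-zero maximal minor of its matrix. It has degree at most $N^Cw\le w^2$ in each variable. By Cramer's rule, $\Theta\Lambda^a$ is a combination of the products with coefficients in $K\otimes K$. Evaluating on $Z_{l_0}$, we find that $\Theta$ vanishes on $\Gamma_{l_0}$. This contradicts $\delta_{l_0}>w^2$.

We obtain $I$ by specializing the first variable at a general point of $X(k)$.
\end{proof}

\begin{cor}\label{Three}
Let $m\ge1$ and $w\ge(mH)^C$. Consider the conditions
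\begin{enumerate}
\item[\rm(a)] on paths with given ends, $\Lambda_\pi$ takes at most $m$ values;
\item[\rm(b)] there is a pointwise solution.
\end{enumerate}
\begin{enumerate}
\item Under {\rm(a)}, one has $u^g=\lambda^ju^f$ for some $1\le j\le20m$ and some $u\in K^*$ of degree at most $w/3$.
\item Under {\rm(a)} and {\rm(b)}, there is a non-constant monic semi-invariant $R\in K[\Xi]$ of height at most $w/3$.
\item Under {\rm(b)}, either there is such an $R$ of bounded degree, or $u^g=\lambda^ju^f$ for some $1\le j\le C$ and some $u\in K^*$ of degree at most $Cw$.
\end{enumerate}
\end{cor}

\begin{proof}
In each case let $G$ be the greatest common divisor of the ideal $I$, written as a polynomial prime to $\Lambda$. It is semi-invariant, of height at most $w/3$. Note that if $\sum u_a\Lambda^a$ is semi-invariant and $u_0u_j\ne0$, then $u=u_0/u_j$ satisfies $u^g=\lambda^ju^f$.

For 1, take for $V$ the polynomials in $\Lambda$ of degree less than $20m$. Then $I=(G)$, so $G$ is not constant. Under (b) one has $\Xi_\pi=s(P')-\Lambda_\pi s(P)$. So 2 follows in the same way, using polynomials in $\Xi$.

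For 3, take the polynomials of total degree at most $38$. Then $N=780$, and vanishing on a line imposes $39$ conditions. If $G=\sum\Lambda^aG_a(\Xi)$ involves $\Xi$, a non-constant $G_a$ provides $R$. If $G$ is a non-constant polynomial in $\Lambda$, it provides $u$. If $G$ is constant, two general $k$-linear combinations of the generators have no common factor other than powers of $\Lambda$. Their resultant in $\Xi$ is a non-zero element of $I\cap K[\Lambda]$, of bounded degree and of height at most $Cw$. The generator of $I\cap K[\Lambda]$ divides it, and is semi-invariant, non-constant and prime to $\Lambda$. It provides $u$.
\end{proof}

\subsection{Non existence of invariant forms of small weight}

\emph{Until the end of Section~\ref{S2}, $T$ is a dominant block and $n=\sharp T$.}

Fix $x\in K$ of bounded degree such that $x-x(P)$ is a local parameter at each $P\in T$. A general function in a very ample linear system will do. We denote by $D_i$ the Hasse derivatives with respect to $x$ on $K$, and with respect to $x^f$ on $L$. We write $u'=D_1u$, $y=x^g$ and $\sigma=D_2y/y'$. The form $u\,dx^j$ is invariant if and only if $u^g=y'^{-j}u^f$. The chain rule reads
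\begin{equation}\label{chain}
\frac{D_2(u^g)}{(u^g)'}=\Big(\frac{D_2u}{u'}\Big)^gy'+\sigma .
\end{equation}
This suggests the equation
\begin{equation}\label{J}
a^gy'+\sigma=a^f .
\end{equation}

Let $W$ be a finite set with $\partial W\le H$. By Riemann--Roch, there is a \textbf{characteristic function} $h_W\in K$, with simple zeros on $W$, whose other zeros and poles lie at a bounded number of points. These points can be chosen outside any given finite set. Put
$$
\theta_W=h_W'/h_W,\qquad \rho=h_W^g/h_W^f,\qquad \xi_W=(\rho'/\rho-\sigma)/y' .
$$
Then $\alpha-\theta_W$ solves~\eqref{J} if and only if
\begin{equation}\label{JW}
\alpha^g=y'^{-1}\alpha^f+\xi_W .
\end{equation}
As $\rho$ has at most $CH$ distinct zeros and poles, $\deg\xi_W\le CH$, however large $W$ is. Evaluating~\eqref{chain} for $h_W^g=\rho h_W^f$ at an inner edge, we see that \emph{the values of $D_2h_W/h_W'$ form a pointwise solution of~\eqref{JW}}. Here we discard the inner edges touching a point where $x$ is not a local coordinate. Their number is bounded, and there are none if $W=T$.

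\begin{prop}\label{NoForm}
Let $m\ge2$ and $n\ge m^C$. There is no invariant form of weight $j\le m$ whose order $e$ on $T$ satisfies $|e|\le m$.
\end{prop}

\begin{proof}
Let $\omega=u\,dx^j$ be such a form. Since $f^*\divi\omega-g^*\divi\omega=j(\Di_g-\Di_f)$, its divisor is a combination of cells. The coefficients are at most $Cm$, by Lemma~\ref{Coeff} applied to $\divi\omega-eT$.

Suppose that $e\ne0$. As $\deg\divi\omega=j(2g_X-2)$, there is a cell $W$ with at least $n/(Cm)$ points on which $\omega$ has a zero of order $0<e_1\le Cm$. Take $\lambda=1/y'$. Comparing the leading coefficients of $\omega$ along the edges of $W$ shows that $\Lambda_\pi^{j+e_1}$ depends only on the ends of $\pi$. Corollary~\ref{Three}.1 gives an invariant form $u_1dx^{j_1}$ with $\deg u_1\le\sharp W/3$. The support of its divisor is too small to contain $W$. This contradicts Lemma~\ref{Growth}.3.

So $e=0$, and every invariant form has order zero on $T$. We may assume that $p\nmid j$. Indeed, if $p\mid j$, either $\omega$ is a $p$-th power or $du/u$ is an invariant form. Now $\Lambda_\pi^j$ depends only on the ends of a path $\pi$ of $T$, so Corollary~\ref{Three}.2 applies to~\eqref{JW} with $W=T$. It gives a monic polynomial $R$, of degree $b\ge1$, whose coefficients are regular at some $P\in T$. The polynomial $R_1(\Xi)=R(\Xi+\theta_T)$ satisfies
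\begin{equation}\label{R1}
R_1^g\big((\Xi-\sigma)/y'\big)=y'^{-b}R_1^f(\Xi).
\end{equation}

\emph{Odd characteristic.} The function $a_0=u'/(2ju)$ solves~\eqref{J} and is regular at $P$. So $R_1(a_0)\,dx^b$ is an invariant form with a pole at $P$, which is impossible.

\emph{Characteristic two.} Embed $L$, over $K\simeq K^f$, in a separable closure $K^s\subset\overline K$. Let $\cG$ be the group generated by $\operatorname{Aut}(\overline K/K)$ and by an automorphism of $\overline K$ extending $g^*$. By Lemma~\ref{Growth}.2, elements of $\overline K$ with finite orbit are constant. For $\tau\in\cG$, we now write $y=\tau x$ and $\sigma=D_2y/y'$. By~\eqref{chain}, the formula $\tau\star a=\tau(a)y'+\sigma$ defines an action of $\cG$, and by~\eqref{R1} it permutes the roots of $R_1$.

Let $v=u^{1/j}\in K^s$. We restrict $\tau$ to the subgroup of finite index which fixes these roots and satisfies $\tau(v)y'=v$. Any two fixed points of $\star$ then differ by an element of $kv$. Applying $D_1$ and $D_2$ to $\tau(v)y'=v$, and using $y''=0$ and $D_2(y')=\sigma'y'$, we get
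\begin{equation}\label{two}
(v\sigma)'=D_2v+\tau(D_2v)\,y'^3 .
\end{equation}

Let $a$ be a root of $R_1$. We claim that $a\in K^s$. Otherwise, there is $i\ge1$ such that $\zeta=(a/v)^{2^i}$ lies in $K^s$ and $\zeta'\ne0$. Then $\tau\zeta=\zeta+(\sigma/v)^{2^i}$, so $a_1=D_2\zeta/\zeta'$ satisfies
$$
\tau\star a_1-a_1=D_2\big((\sigma/v)^{2^i}\big)/\zeta' .
$$
If $i\ge2$, this is zero. If $i=1$, it equals $((\sigma/v)')^2/\zeta'$. By~\eqref{two} we have $(\sigma/v)'=c+\tau(c)y'$ with $c=D_2v/v^2$, and since $\tau(\zeta')y'=\zeta'$, the element $a_1+c^2/\zeta'$ is fixed. In both cases $\star$ has a fixed point in $K^s$, so $a\in K^s$ after all.

Let $t=x-x(P)$ and embed $\overline K$ in an algebraic closure of $k((t))$. As $j$ is odd, $v$ is a unit of $k[[t]]$. The root $a+\theta_T$ of $R$ is separable and integral, and its distinct conjugates differ by units. By Hensel's lemma it lies in $k[[t]]$. So $a$ has a simple pole and $(va)'$ has a double pole. But differentiating $va=\tau(va)y'^2+v\sigma$ and using~\eqref{two} shows that $((va)'+D_2v)/v^3$ is fixed by $\tau$, hence constant. This is a contradiction.
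\end{proof}

\subsection{From pointwise solutions to rational solutions}

\begin{lem}\label{Weak}
Consider a datum of size $H$ on a set $W$ with $H^C\le\sharp W\le n$, where $\lambda=y'^{-j}$ and $1\le j\le H$. If it has a pointwise solution, then~\eqref{FE} has a solution of degree at most $\sharp W/3$.
\end{lem}

\begin{proof}
A form $u\,dx^{i}$ with $i\le CH$ and $\deg u\le Cn$ cannot be invariant, by Proposition~\ref{NoForm}, since its order on $T$ would be bounded. So Corollary~\ref{Three}.3 gives a polynomial $R$. If $R$ had two distinct roots, a coefficient of the polynomial whose roots are the differences of those of $R$ would give such a form. Hence $R$ is a power of an irreducible polynomial $\Xi^{p^r}-\psi$, with $p^r\le C$ and $\deg\psi\le\sharp W/3$. We have $\psi^g=\lambda^{p^r}\psi^f+\xi^{p^r}$. If $r\ge1$, then $\psi'dx^{jp^r+1}$ is again such a form. So $r=0$.
\end{proof}

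\begin{lem}\label{Iso}
Let $H\ge2$. If $\partial W\le H$ and $\sharp W\le n/3$, then $\sharp W\le H^C$.
\end{lem}

\begin{proof}
Otherwise Lemma~\ref{Weak} gives solutions $\alpha_W$ and $\alpha_T$ of~\eqref{JW} for $W$ and for $T$. The difference $\alpha_T-\theta_T-\alpha_W+\theta_W$ of two solutions of~\eqref{J}, multiplied by $dx$, is invariant. The function $\theta_T$ has a simple pole at each point of $T$, while the other three terms have at most $7n/9+C$ poles in all. We get an invariant form of weight $1$ and of order $-1$ on $T$, contradicting Proposition~\ref{NoForm}.
\end{proof}

\begin{prop}[Extension of pointwise solutions]\label{Ext}
Consider a datum of size $H$ on $T$, where $\cA$ is the set of all inner edges, $\lambda=y'^{-j}$ and $1\le j\le H$. If $n\ge H^C$, every pointwise solution is the restriction to $T$ of a solution $\varphi$ of~\eqref{FE} of degree at most $H^C$.
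\end{prop}

Before the proof, we need one more lemma. A cycle $\pi$ of unramified edges acts on the cotangent line at its origin by a scalar $\mu(\pi)$, its \textbf{multiplier}.

\begin{lem}\label{Mult}
If $m\ge1$ and $n\ge(2m)^C$, some cycle of inner edges of $T$ satisfies $\mu(\pi)^m\ne1$.
\end{lem}

\begin{proof}
Order the strongly connected components of $T$ so that no inner edge goes backwards. Each final segment has defect at most $\partial T$. By Lemma~\ref{Iso}, the smallest final segment with more than $n/3$ points is the union of one component $T_1$ and of a set of bounded size. So $\sharp T_1\ge n/4$ and $\partial T_1\le C$. If $\mu^m=1$ on all cycles of $T_1$, then for $\lambda=1/y'$ the value $\Lambda_\pi^m$ depends only on the ends of a path $\pi$ of $T_1$. Corollary~\ref{Three}.1 gives an invariant form of weight at most $20m$ and of order zero on $T$. This contradicts Proposition~\ref{NoForm}.
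\end{proof}

\begin{proof}[Proof of Proposition~\ref{Ext}]
Let $\varphi$ be given by Lemma~\ref{Weak}, and let $\Delta$ be its divisor of poles. By~\eqref{FE}, $\Delta$ is constant on $T$, hence zero there, and $\|f^*\Delta-g^*\Delta\|\le3H$. So its coefficients are at most $CH$ by Lemma~\ref{Coeff}. Its support has defect at most $CH$, hence at most $H^C$ points by Lemma~\ref{Iso}. Finally, the difference between $\varphi|_T$ and the pointwise solution satisfies the homogeneous equation. If it were not zero it would vanish nowhere, and all multipliers in $T$ would satisfy $\mu^j=1$. Lemma~\ref{Mult} excludes this.
\end{proof}

\subsection{A differential equation for the characteristic function}

\begin{theo}\label{ODE}
Let $T$ be a $d$-regular set, and $h$ its characteristic function. If $\sharp T>C$, then
$$
D_2h=\alpha h'+\beta h
$$
for some $\alpha,\beta\in K$ of bounded degree, and moreover $\sharp T\ge p/C$.
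\end{theo}

\begin{proof}
Proposition~\ref{Ext}, applied to~\eqref{JW}, gives $\alpha$ of bounded degree which agrees with $D_2h/h'$ on $T$. Then $\beta=(D_2h-\alpha h')/h$ is regular on $T$. Elsewhere it has a bounded number of poles, of bounded order.

For the last assertion we may assume $p>C$. Put $a=\alpha-\theta_T$, and let $r$ be the divisor with coefficients $\operatorname{Res}_P(2a\,dx)+\ord_Pdx$ in $k$. Then $r=-2T+r_1$, where $r_1$ is supported on a set $B$ of bounded size, disjoint from $T$. By the residue theorem, $\deg r_1=2n+2g_X-2$ in $k$. As $2\sigma=y''/y'$, taking residues in~\eqref{J} gives
$$
f^*r_1-g^*r_1=\Di_g-\Di_f .
$$
This linear system has bounded size and bounded integer coefficients. It is injective over $\mathbb Q$, because $T$ is dominant. By Cramer's rule there are bounded integers $m_0\ne0$ and $m_1$ such that $m_0\deg r_1=m_1$ in $k$. So $p$ divides $m_0(2n+2g_X-2)-m_1$, which is not zero when $n>C$.
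\end{proof}

\section{The size of a finite complete set}\label{S3}

\begin{theo}[Boundedness of complete sets]\label{Main}
For all $d\ge2$ and $\gamma\ge0$ there are a constant $C_1$ and an effectively computable constant $C_2$ with the following property. Consider an irreducible recursive tower over a finite field $\FF_q$, whose correspondence has geometric genus at most $\gamma$ and separable projections of degree $d$. Then every finite subset $S$ of $X(\overline{\FF_q})$ which is forward complete or backward complete satisfies
$$
\sharp S\le q^{C_1}\qquad\text{and}\qquad\sharp S\le2^{q^{C_2}} .
$$
\end{theo}

\begin{proof}
Replace $S$ by the union of its conjugates. By Lemma~\ref{Blocks}, after a bounded extension of $\FF_q$, it suffices to treat a block defined over $\FF_q$. This is done in Proposition~\ref{Dominant} for dominant blocks, and in Proposition~\ref{Other} for the others.
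\end{proof}

\subsection{Descent along Frobenius}

Let $T$ be a dominant block defined over $\FF_q$, with $n$ points. Put $\cL=\OO_X(T)$ and $\Omega=\Omega_X$. Let $J^m$ be the bundle of $m$-jets of sections of $\cL$, which is filtered by the $\Omega^i\otimes\cL$ for $0\le i\le m$. The generic fibres of $f^*J^m$ and $g^*J^m$ are both the space of $m$-jets of functions on $Z$, so it makes sense to speak of (generically) invariant subbundles. For a power $Q\ge p$ of $p$, let $F_Q$ be the absolute Frobenius $u\mapsto u^Q$. Recall that $F_Q^*F_{Q*}$ is the functor of $(Q-1)$-jets.

\begin{defi}
A \textbf{plane of level $Q$} is a space $E=K^Q+K^Q\zeta\subset K$, with $d\zeta\ne0$, such that $L^QE^f=L^QE^g$. We denote by $\cE$ the rank two subbundle of $F_{Q*}\cL$ with generic fibre $E$, and by $\Wr(E)$ the divisor of the determinant of $F_Q^*\cE\to J^1$. The plane is \textbf{small} if $\deg\Wr(E)\le n/3$.
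\end{defi}

Planes are meromorphic analogues of Hoshi's Frobenius-projective structures~\cite{Hoshi}. From the definition,
\begin{equation}\label{degWr}
\deg\Wr(E)=2n+2g_X-2-Q\deg\cE,\qquad\Wr(E)\equiv\divi(d\zeta)+2T\pmod Q .
\end{equation}

\begin{lem}\label{Reset}
There is an effective divisor $\mathfrak E$ of bounded degree, supported on the special edges, such that $f^*\cE\subset g^*\cE(\mathfrak E)$ and $g^*\cE\subset f^*\cE(\mathfrak E)$ for every plane $E$. If $E$ is small, the support of $\Wr(E)$ has bounded size and avoids $T$, and $\deg\Wr(E)\le CQ$.
\end{lem}

\begin{proof}
Let $(b_i)$ be a local basis of $f_*\OO_Z$. The dual basis $(b_i^\vee)$ lies in the inverse different. The bases $(b_i^Q)$ and $((b_i^\vee)^Q)$ are also dual, so $u=\sum\operatorname{Tr}_f(ub_i^Q)(b_i^\vee)^Q$ for $u\in L$. This shows that
$$
f^*F_{Q*}\cL\subset F_{Q*}f^*\cL\subset(f^*F_{Q*}\cL)(\Di_f),
$$
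and the same holds for $g$. Moreover $f^*T-g^*T$ has bounded norm and is supported on the special edges. Intersecting with $L^QE^f=L^QE^g$ gives the first assertion.

It follows that $f^*\Wr(E)-g^*\Wr(E)$ is supported on the special edges and has norm at most $CQ$. So the support of $\Wr(E)$ is a union of cells, and has bounded defect. If $E$ is small, $T$ is not one of these cells. We conclude by Lemmas~\ref{Iso} and~\ref{Coeff}.
\end{proof}

\begin{prop}\label{Planes}
If $n\ge Q^C$, there is a small plane of level $Q$ defined over $\FF_q$.
\end{prop}

\begin{proof}
If $p=2$, then $K$ is a plane of level $2$ with $\Wr=0$. It is thus enough to construct a small plane of level $Q_1$, assuming $n\ge Q_1^C$, in the following two cases.
\begin{enumerate}
\item[(i)] $Q_1=p$ is odd. We put $m=2$ and $\cM=\Omega\otimes\cL\subset J^1$.
\item[(ii)] $Q_1=pQ$, and a small plane $E$ of level $Q$ over $\FF_q$ is given. We put $m=Q$ and $\cM=\ker(F_Q^*\cE\to\cL)$.
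\end{enumerate}
In both cases $m<Q_1$, and $\cM$ is an invariant line subbundle of $J^{m-1}$. By Lemma~\ref{Reset}, the map $\cM\to\Omega\otimes\cL$ vanishes on a divisor of degree at most $Cm$ avoiding $T$. This constant does not depend on the previous steps, so the constants do not grow along the induction. At a point of $T$, the fibre of $\cM$ is spanned by the jet of the section $1$ of $\cL$, which has a simple zero there.

\emph{Lifting $\cM$.} The preimage of $\cM$ in $J^m$ is an extension of $\cM$ by $\Omega^m\otimes\cL$. We view its rational splittings as rational maps $\Omega\otimes\cL\to J^m$. By Riemann--Roch there is one, $\varsigma_0$, with at most $Cm$ poles and none on $T$. The others are the $\varsigma_0+\varphi\,dx^{m-1}$. The difference $\varsigma_0^f-\varsigma_0^g$ is a rational section of $\Omega_Z^{m-1}$ with at most $Cm$ poles, regular on the inner edges of $T$. So invariance of $\varsigma_0+\varphi\,dx^{m-1}$ is an equation~\eqref{FE} of size $Cm$, with $\lambda=y'^{1-m}$. The lines spanned by the $m$-jet $\mathbf 1_m$ of $1$ at the points of $T$ give a pointwise solution.

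By Proposition~\ref{Ext}, there is an invariant splitting $\varsigma$ with at most $m^C$ poles, whose image along $T$ is spanned by $\mathbf 1_m$. It is defined over $\FF_q$: its difference with a conjugate is a section of $\Omega^{m-1}$ with $n$ zeros and at most $m^C$ poles, hence is zero.

Let $\Pi\subset J^m$ be the subbundle generically spanned by $\mathbf 1_m$ and the image of $\varsigma$. It is invariant and maps generically isomorphically to $J^1$. Since $\mathbf 1_m\wedge\varsigma$ vanishes on $T$, we have $\deg\Pi\ge2n-m^C$. Put
$$
\cE_1=\ker\big(F_{Q_1*}\cL\longrightarrow F_{Q_1*}(J^m/\Pi)\big).
$$
Its generic fibre $E_1$ is the space of solutions in $K$ of a system $D_iu=c_iu'$, $2\le i\le m$. It contains $1$. As $\Pi$ is invariant and $f,g$ are separable, $L^{Q_1}E_1^f=L^{Q_1}E_1^g$. Let $r$ be the rank of $\cE_1$.

\emph{The rank is at least two.} The kernel of $J^m\to J^1$ injects into $J^m/\Pi$ with colength $\deg J^1-\deg\Pi\le m^C$. Hence $F_{Q_1}^*F_{Q_1*}(J^m/\Pi)$ is filtered by line bundles of degree at most $n+Q_1^C$. The image of $F_{Q_1}^*F_{Q_1*}\cL$ in it has rank $Q_1-r$, so it has degree at most $(Q_1-r)(n+Q_1^C)$. As $\deg J^{Q_1-1}\ge Q_1n-Q_1^2$, we get
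\begin{equation}\label{degE}
Q_1\deg\cE_1\ge rn-Q_1^C .
\end{equation}
The section $1$ spans a subbundle of $F_{Q_1*}\cL$ of degree zero. So $r\ne1$.

\emph{The rank is two.} In case (i) the system is a second order differential equation, so $r=2$, and a solution outside $K^p$ has non-zero differential. In case (ii) the equations with $i<Q$ say that $u\in E$, that is $u=A^Q\zeta+B^Q$. The last one becomes
$$
(A')^Q\zeta+(B')^Q=A^Q(c_Q\zeta'-D_Q\zeta).
$$
The solutions with $A=0$ are the elements of $K^{Q_1}$. So there is a solution with $A\ne0$, and it has non-zero differential. The equation determines $A'/A$, hence $A$ up to a factor in $K^p$. So $r=2$.

Thus $E_1$ is a plane. By~\eqref{degWr} and~\eqref{degE}, $\deg\Wr(E_1)\le Q_1^C\le n/3$.
\end{proof}

\subsection{The dominant blocks}

Planes of all levels give objects of bounded complexity, and we show that this forces a periodicity. The effective version of this argument is modelled on that of Lange and Stuhler~\cite{LS}. The polynomial version needs the following lemma.

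Let $\Phi$ be a $2\times2$ matrix of sections of a line bundle on $Z$, and let $\Phi_\pi$ be the product of its values along a cycle $\pi$. For two such matrices, put
$$
\vartheta(\pi)=\tr(\Phi_\pi)^2\det(\Psi_\pi)-\tr(\Psi_\pi)^2\det(\Phi_\pi).
$$

\begin{lem}\label{Noether}
Suppose that the two line bundles have degree at most $c$. There is $l_1$, depending only on $d,\gamma,c$, such that if $\vartheta$ vanishes on the cycles of length at most $l_1$, then it vanishes on all cycles. The number of cycles of length at most $l_1$ is bounded in terms of $d,\gamma,c$.
\end{lem}

\begin{proof}
The genera and the degrees being bounded, all the data $(X,Z,f,g,\Phi,\Psi)$ with $\Phi,\Psi\ne0$, in all characteristics, are geometric fibres of a family over a scheme $\cH$ of finite type over $\mathbb Z$. The scheme $Y_l$ of cycles of length $l$ is proper over $\cH$. It is locally cut out by $l$ equations in $Z^l$, which is smooth of relative dimension $l$. So $Y_l$ is finite and flat over the open set $\cH_l$ where its fibres are finite. Flat maps being open, the locus where $\vartheta$ vanishes at all points of the fibre is closed in $\cH_l$.

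An irreducible tower gives a point of $\bigcap_l\cH_l$, because $\Gamma_l$ is not the diagonal. This intersection is a Noetherian topological space, so finitely many of our closed conditions imply all the others on it. The last assertion follows from the finiteness of $Y_l$ over $\cH_l$.
\end{proof}

\begin{prop}\label{Dominant}
A dominant block defined over $\FF_q$ satisfies both bounds of Theorem~\ref{Main}.
\end{prop}

\begin{proof}
Let $E$ be a small plane of level $Q$ over $\FF_q$. Twist $\cE$ by a line bundle over $\FF_q$ of degree $-\lfloor n/Q\rfloor$, and call the result $\cE_0$. By~\eqref{degWr} and Lemma~\ref{Reset}, $|\deg\cE_0|\le C$. By adjunction, line subsheaves of $F_{Q*}\cL$ have degree at most $n/Q$, so those of $\cE_0$ have degree at most $0$. By Riemann--Roch, $\cE_0$ is then an extension of two line bundles of bounded degree over $\FF_q$. Lemma~\ref{Reset} gives a map
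$$
\Phi:f^*\cE_0\longrightarrow g^*\cE_0\otimes\cN,
$$
with $\cN$ a line bundle of bounded degree, which is invertible outside the special edges.

Let $\pi$ be a cycle avoiding the special edges and the support of $\Wr(E)$. Along $\pi$ we have $F_Q^*\cE\simeq J^1$. Now $\pi$ acts triangularly on the fibre of $J^1$, and the ratio of its eigenvalues is $\mu(\pi)^{\pm1}$. Hence
\begin{equation}\label{trace}
\Big(\frac{\tr(\Phi_\pi)^2}{\det\Phi_\pi}\Big)^Q=\mu(\pi)+\mu(\pi)^{-1}+2 .
\end{equation}
This applies to all cycles of inner edges of $T$.

\emph{The effective bound.} Counting line bundles, extension classes and sections, we see that there are at most $A=q^C$ triples $(\cE_0,\cN,\Phi)$ over $\FF_q$, up to isomorphism. Suppose that $n\ge p^{C(A+1)}$. By Proposition~\ref{Planes}, two levels $p^a<p^b\le p^{A+1}$ give the same triple. By~\eqref{trace}, every multiplier in $T$ satisfies $\mu+\mu^{-1}\in\FF_{p^{b-a}}$, so it lies in $\FF_{p^{2(b-a)}}$. Lemma~\ref{Mult} gives $n\le p^{CA}$. In any case $n\le2^{q^C}$.

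\emph{The polynomial bound.} A twist of $\cE_0$ of bounded degree is globally generated. Two general sections give a map $\iota$ from $\OO_X^2$ to this twist, invertible along $T$. Call an edge bad if it is special, or if it touches the support of $\Wr(E)$ or a zero of $\det\iota$. Replace $\Phi$ by $\operatorname{adj}(g^*\iota)\,\Phi\,f^*\iota$, multiplied by a section whose divisor is the sum of the bad edges. We get a matrix of sections of a line bundle of bounded degree $c$. It vanishes on the bad edges, and~\eqref{trace} holds for cycles without bad edges. No inner edge of $T$ is bad.

Let $l_1$ be given by Lemma~\ref{Noether}. The cycles of length at most $l_1$ are in bounded number and are permuted by the Galois group. So they are rational over $\FF_{q^r}$ for a bounded $r$, and so are their multipliers. Suppose that $n\ge(pq^r)^C$, and let $\Phi$ and $\Psi$ come from planes of levels $p$ and $pq^r$. If a cycle contains an edge which is bad for $\Phi$ or for $\Psi$, then $\vartheta$ vanishes on it. For the other cycles, \eqref{trace} shows that
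$$
\vartheta(\pi)=0\iff\mu(\pi)+\mu(\pi)^{-1}\in\FF_{q^r}.
$$
Thus $\vartheta$ vanishes on the cycles of length at most $l_1$, hence on all cycles. All multipliers in $T$ then lie in $\FF_{q^{2r}}$, and Lemma~\ref{Mult} gives $n\le q^{Cr}$.
\end{proof}

\subsection{The remaining blocks}

\begin{prop}\label{Other}
A block $W$ which is not dominant has at most $q^C$ points, with $C$ effective.
\end{prop}

\begin{proof}
Put $w=\sharp W$. By Lemma~\ref{Growth} the group of invariant divisors is cyclic. The positive part of an invariant divisor being invariant, it has an effective generator $\Delta_0$. By hypothesis $\Delta_0$ is not zero, and its support $S_0$ avoids $W$. The set $S_0$ is complete and Galois stable, so it is a union of a bounded number of dominant blocks. The coefficients of $\Delta_0$ on them are bounded, since they generate the kernel of an integer matrix with bounded size and entries. We distinguish two cases.

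\medskip
\emph{One of these blocks, $T$, has more than $C$ points.} We assume $w>C$ and derive a contradiction. Choose $h_W$ invertible along $T$, and put $\rho=h_W^g/h_W^f$. The function $\theta_W$ solves~\eqref{FE} for $\lambda=1/y'$ and $\xi=\rho'/(\rho y')$, which have bounded degree. By Proposition~\ref{Ext} there is also a solution $\varphi$ of bounded degree. Then $\omega=(\theta_W-\varphi)dx$ is invariant. It has a simple pole with residue $1$ at some point of $W$, hence at all of them.

Remove from the graph the edges which are special for $T$ or for $W$, and consider the combinations $\Delta$ of the finite components. On them, $f^*-g^*$ is an integer matrix with bounded size and entries, and its kernel vanishes on $W$. So there is a bounded integer $m_0\ge1$ such that $m_0\Delta(W)$ is a fixed integral combination of the coefficients of $f^*\Delta-g^*\Delta$. Here $\Delta(W)$ is the coefficient of $W$. Consequently, $m_0\Delta(W)=0$ for every invariant divisor $\Delta$ with coefficients in any ring.

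Applying this to the divisor of residues of $\omega$, we get $p\mid m_0$. So there is a bounded power $Q>m_0$ of $p$. As $T$ is large, Proposition~\ref{Planes} gives a small plane $E=K^Q+K^Q\zeta$. The ratio $d\zeta^g/d\zeta^f$ is a $Q$-th power, so $\divi\omega-\divi d\zeta$ is invariant modulo $Q$. By~\eqref{degWr} and Lemma~\ref{Reset}, its coefficient on $W$ is $-1$ modulo $Q$. Hence $Q\mid m_0$, a contradiction.

\medskip
\emph{The set $S_0$ has bounded size.} We use a quantitative variant of the intersection count of~\cite{HPMMJ}. After a bounded extension, the points and the edges of $S_0$ are rational over $\FF_q$. We may assume $w\ge q$. Choose $t\in\FF_q(X)$ whose divisor agrees with $\Delta_0$ on $S_0$, and put $N=q-1$. At each edge of $S_0$ the function $(t^g/t^f)^N-1$ vanishes, and $t^f$ has order at most $1/\varepsilon$, where $\varepsilon=1/C$. So at a point of $Z_l$ above $S_0$, the functions $t\circ\pr_0$ and $t\circ\pr_l$ have the same order $o$, and the difference of their $N$-th powers has order at least $(N+\varepsilon)o$.

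Put $\kappa=1+\varepsilon/N$ and $\nu_0=\lceil\kappa w^2/\deg\Delta_0\rceil$, and take $O\notin W\cup S_0$. We impose two kinds of conditions on $R\in\cR(\nu)\otimes\cR(\nu)$.
\begin{itemize}
\item It vanishes to order $w$ at each point of $W\times W$. These are $w^3(w+1)/2$ conditions.
\item At each point of $S_0\times S_0$, it lies in the ideal generated by the $t_1^at_2^b(t_2^N-t_1^N)^c$ with $a+b+c(N+\varepsilon)\ge\nu_0$. Here $t_1,t_2$ are the pull-backs of $t$ to $X\times X$.
\end{itemize}
In $k[[t_1,t_2]]$, the quotient by this ideal is spanned by the products with $b<N$ and $a+c(N+\varepsilon)<\nu_0$. There are at most $(\nu_0+q+1)^2/(2\kappa)$ of them. The completed local ring at $(P,P')$ is free of rank $\Delta_0(P)\Delta_0(P')$ over $k[[t_1,t_2]]$. So there are at most $(1+\kappa)w^4/2+Cw^3$ conditions in all, and we find $R\ne0$ with
$$
\nu\le w^2\sqrt{(1+\kappa)/2}+Cw .
$$
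By~\eqref{paths}, the function $R(\pr_0,\pr_l)$ has at least $d^l\big(w(w-Cl)+\kappa w^2\big)$ zeros, counted with multiplicity. It has at most $2\nu d^l$ poles. By Lemma~\ref{Growth}, there is $l\le C\log w$ with $\delta_l>\nu$, and for this $l$ the function is not zero. Since $1+\kappa-\sqrt{2(1+\kappa)}\ge(\kappa-1)/2$, we obtain $w\le Cq\log w$.
\end{proof}

\section{Applications}\label{S4}

\subsection{An effective functional criterion}

\begin{cor}\label{Decide}
In an irreducible recursive tower as in Theorem~\ref{Main}, the union of all finite forward complete sets and all finite backward complete sets is finite and computable. In particular, one can decide whether there is a $d$-regular set over some extension of $\FF_q$, and whether the component of a given vertex is finite.
\end{cor}

\begin{proof}
Let $B=2^{q^{C_2}}$. Unions and conjugates of forward complete sets are forward complete. So the union of the finite ones is Galois stable and has at most $B$ points. It therefore consists of points of degree at most $B$, and a finite search finds it. The same holds for backward complete sets.
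\end{proof}

Thus the finiteness of the singular graph, which provides the auxiliary complete set in~\cite{HP}, is also decidable.

Consider now, as in~\cite{HP}, a correspondence $A(P)=B(P')$ with $A,B:X\to X_0$ of degree $d$. Its genus is bounded in terms of $d$ and $g_X$. Whatever auxiliary complete set is used, Theorem~\ref{Main} shows that the functional equation of~\cite[Theorem~9]{HP} has no solution with $\sharp T_0>q^{C_1}$. On the projective line this takes the following form.

\begin{cor}[Bounded functional criterion]
Let $A=(A_1:A_2)$ and $B=(B_1:B_2)$ be separable maps $\PP^1\to\PP^1$ of degree $d$ over $\FF_q$ which define an irreducible tower. There is a non-empty finite complete set avoiding the ramification points of $A$ and $B$ if and only if
$$
h(A_1,A_2)=c\,h(B_1,B_2)
$$
for some $c\in\FF_q^*$ and some non-constant squarefree binary form $h$ over $\FF_q$, not vanishing at the branch points, of degree at most $q^{C_1}$. Here $C_1$ depends only on $d$.
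\end{cor}

\begin{proof}
Complete sets are those of the form $A^{-1}(T_0)=B^{-1}(T_0)$, by~\cite[Lemma~7]{HP}. Outside the branch points, this equality is the displayed equation for the form $h$ with simple zeros on $T_0$. The set is then $d$-regular, hence unique, hence defined over $\FF_q$, and Theorem~\ref{Main} bounds its size.
\end{proof}

\subsection{The shape of the bounds}

For $p\ge5$, the tower $y^2=(x^2+x)/(3x-1)$ over $\FF_p$ has a $2$-regular set with $2(p-1)$ points~\cite[Proposition~14]{HP}. So the bound in Theorem~\ref{Main} must be at least a power of $q$, already for $d=2$. The lower bound in Theorem~\ref{ODE} is also sharp, up to the constant.

The exponent $C_1$ cannot be an absolute constant. Let $\alpha\ne0$ have degree $m$ over $\FF_q$. Bassa and Beelen~\cite{BaBe} show that
$$
(y+1)^{q-1}y=\frac{x^q}{\alpha^{q-1}(x+1)^{q-1}}
$$
defines a reduction of a Drinfeld modular tower, of degree $d=q$, whose supersingular points form a splitting set of size $q(q^m-1)/(q-1)$. Choose $\alpha$ such that $c=\alpha^{q-1}$ generates $\FF_q^*$. The tower is then defined over $\FF_q$, while $\alpha^q=c\alpha$ gives $m=q-1$. The splitting set has at least $q^{d-1}$ points. Hence $C_1\ge d-1$ when $d$ is a prime power and $\gamma=(d-1)^2$.

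\subsection{Two remaining questions}

Our exponent $C_1$ comes from a Noetherian argument and is not effective. It would be useful to have an explicit value, since the search in Corollary~\ref{Decide} is far from practical.

Hallouin and Perret end their article by asking over which field their splitting set is rational. One may expect that a $d$-regular set always lies in $X(\FF_{q^r})$ with $r$ bounded in terms of $d$ and $\gamma$. This would imply the polynomial bound for such sets. We have not proved it.

\end{document}
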